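\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.9cm,right=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dif}{\,\textup{d}}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Stable harmonic maps to spheres: a short proof]{A short proof of the optimal regularity of stable harmonic maps to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.~Li's theorem that the singular set of a stable stationary harmonic map to $\Sp^k$, $k\geqslant3$, has codimension at least $\min\{k+1,7\}$. Tangent maps are ruled out by summing the stability inequality over one explicit family of test fields, which leads to a linear inequality among three numbers. The argument also gives Li's index bound for harmonic maps from $\Sp^n$ to $\Sp^k$, for all $3\leqslant n<k$.
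\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}
A map $u=(u^1,\dots,u^{k+1})$ from a Riemannian manifold to the unit sphere $\Sp^k\subset\R^{k+1}$ is \textbf{harmonic} when it solves the Euler--Lagrange equation of the Dirichlet energy,
\begin{equation}\label{eq:harmonic}
\Delta u+|\nabla u|^2u=0.
\end{equation}
Solutions of class $W^{1,2}$ can be singular, and the size of the singular set depends on which further variational conditions are imposed. For maps that are stationary and stable (Definition \ref{def:stable}), the best possible bound was recently found by X.~Li \cite{Li}. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[X.~Li \cite{Li}]\label{thm:regularity}
Every stable stationary harmonic map $u$ from an $m$-dimensional Riemannian manifold to $\Sp^k$ is smooth outside a closed set $\sing u$ with
\[
\dim_{\Hau}\sing u\leqslant
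\begin{cases}
m-k-1,&3\leqslant k\leqslant 6,\\
m-7,&k\geqslant7.
\end{cases}
\]
When the right-hand side is negative, $\sing u$ is empty.
\end{thm}

The bounds are attained by the energy minimizing maps $x/|x|$ on $\R^{k+1}$ and $(x/|x|,0)$ on $\R^7$; see \cite{LinMin,JK,SU84}.

Call a map on $\R^{n+1}$ \textbf{regular 0-homogeneous} if it is invariant under dilations and smooth away from the origin. By the standard dimension reduction (Proposition \ref{prop:reduction}), the content of Theorem \ref{thm:regularity} is the following Liouville theorem.

\begin{thm}[X.~Li \cite{Li}]\label{thm:liouville}
If $k\geqslant3$ and $n+1\leqslant\min\{k,6\}$, then every regular 0-homogeneous stable stationary harmonic map from $\R^{n+1}$ to $\Sp^k$ is constant.
\end{thm}

The easier half of our proof also yields an index estimate, which is stated in \cite{Li} for $6\leqslant n<k$.

\begin{thm}\label{thm:index}
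If $3\leqslant n<k$, then every non-constant smooth harmonic map from $\Sp^n$ to $\Sp^k$ has index at least $n+2$.
\end{thm}

\subsection{History and related results}
R.~Schoen and K.~Uhlenbeck \cite{SU82} used the dimension reduction of H.~Federer \cite{Federer} to bound the singular set of an energy minimizing map in terms of its possible tangent maps. In \cite{SU84} they excluded tangent maps to spheres in low dimensions. Their test fields are multiples of the conformal fields of the target, which P.~F.~Leung \cite{Leung} had used to show that non-constant harmonic maps from closed manifolds to $\Sp^k$, $k\geqslant 3$, are unstable. The corresponding use of the conformal fields of the domain goes back to Y.~L.~Xin \cite{Xin}, and leads to A.~El Soufi's lower bound $n+1$ for the index \cite{ElSoufi}.

For stationary maps, partial regularity is due to L.~C.~Evans \cite{Evans} and F.~Bethuel \cite{Bethuel}. The compactness needed for dimension reduction was obtained under a stability hypothesis by M.-C.~Hong and C.~Wang \cite{HW} and by D.~Hsu \cite{Hsu}; see also M.~Karpukhin and D.~Stern \cite{KS}. Using a refined Kato inequality, F.~Lin and C.~Wang \cite{LW} proved Theorem \ref{thm:regularity} except when $6\leqslant k\leqslant9$, where stable tangent maps on $\R^6$ were not excluded.

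Li \cite{Li} settled these cases. His proof expands the restriction $u:\Sp^n\to\Sp^k$ of a tangent map in spherical harmonics, and tests stability along subspaces of $\R^{k+1}$ determined by the coefficient matrix of the linear term. The case $(n,k)=(5,6)$ needs a separate argument. There the sum of the singular values of this matrix is bounded from below by weak supermajorization and a piecewise minimization, and from above by a nuclear norm inequality. We know of no other earlier proof of this case.

\subsection{Sketch of the proofs}
Stability of a tangent map implies that the lowest Jacobi eigenvalue of its restriction $u:\Sp^n\to\Sp^k$ is at least $-(n-1)^2/4$. Write $u=\bar u+\ell+h$, where $\bar u$ is constant, $\ell$ is linear and $h$ collects the higher spherical harmonics. We use two families of fields, both indexed by the standard basis $e_1,\dots,e_{k+1}$ of $\R^{k+1}$:
\begin{equation}\label{eq:fields}
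Y_j=\langle u-\bar u,u\rangle e_j-u^j(u-\bar u),\qquad X_j=du(\nabla\ell^j).
\end{equation}
For $n\leqslant4$, and for Theorem \ref{thm:index}, it is enough to sum the second variation over the $Y_j$ and apply the Poincar\'e inequality.

For $n=5$ this fails even for the equator $u(x)=(x,0)$ in $\Sp^6$, since the six directions tangent to the equator outweigh the normal one. In that example, however, $X_j$ is exactly the part of $Y_j$ tangent to the equator. This suggests subtracting a multiple of $X_j$ from $Y_j$ before summing, and we take $5Y_j-3X_j$. The only term that is not immediate is $\sum_j\|X_j\|^2$. The stationarity identity converts it into a scalar integral, which we bound using $|u-\ell|^2\geqslant0$. What remains is linear in the energy, $\|\ell\|^2$ and $\|h\|^2$, and it gives $5\|\ell\|^2+60\|h\|^2\leqslant0$ for all $k\geqslant6$ at once.

Three ideas are taken from \cite{Li}: the fields $Y_j$ (Proposition 2.6 there), the expansion in spherical harmonics, and the pairing of the $Y_j$ with Xin's eigenfields (Lemma 4.3 there). The new points are the choice of the eigenfields $X_j$ and the estimate \eqref{eq:Xnorm} for them. These make it unnecessary to select subspaces, to study singular values, or to treat $k=6$ separately. No result of \cite{Li} is assumed.

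\subsection{Organization of the paper}
Section \ref{s:pre} collects definitions and classical identities. Theorem \ref{thm:liouville} is proved in Section \ref{s:low} for $n\leqslant4$ and in Section \ref{s:five} for $n=5$, where we also deduce Theorem \ref{thm:regularity}. Section \ref{s:index} proves Theorem \ref{thm:index}. Appendix \ref{ap} recalls the proof of the known dimension reduction.

\section{Preliminaries}\label{s:pre}
Throughout, $k\geqslant3$, and $\nabla$ and $\Delta$ act componentwise on maps with values in $\R^{k+1}$. Sums over $j$ run from $1$ to $k+1$.

\subsection{Stable stationary harmonic maps to spheres}

\begin{defn}\label{def:stable}
Let $u\in W^{1,2}_{\mathrm{loc}}(M,\Sp^k)$ solve \eqref{eq:harmonic} in the sense of distributions.
\begin{enumerate}
\item It is \textbf{stationary} if, for all smooth compactly supported vector fields $\xi$ on $M$,
\begin{equation}\label{eq:stationary}
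\int_M|\nabla u|^2\dv\xi=2\int_M\sum_\alpha\langle du(\tau_\alpha),du(\nabla_{\tau_\alpha}\xi)\rangle,
\end{equation}
where $\{\tau_\alpha\}$ is a local orthonormal frame.
\item It is \textbf{stable} if $\int_M(|\nabla X|^2-|\nabla u|^2|X|^2)\geqslant0$ for all compactly supported $X\in W^{1,2}\cap L^\infty(M,\R^{k+1})$ with $\langle X,u\rangle=0$ almost everywhere.
\end{enumerate}
\end{defn}

A smooth harmonic map is stationary, as one sees by integrating $\langle\Delta u,du(\xi)\rangle=0$ by parts. The passage from Theorem \ref{thm:liouville} to Theorem \ref{thm:regularity} is the same as in \cite{LW} and \cite{Li}, and rests on the following known result.

\begin{prop}[\cite{HW,Hsu,LW}; see Appendix \ref{ap}]\label{prop:reduction}
Let $d\geqslant3$, and suppose that for $3\leqslant p\leqslant d$ every regular 0-homogeneous stable stationary harmonic map $\R^p\to\Sp^k$ is constant. Then every stable stationary harmonic map from a Riemannian $m$-manifold to $\Sp^k$ is smooth outside a closed set of Hausdorff dimension at most $m-d-1$. This set is empty if $m\leqslant d$.
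\end{prop}

\subsection{Jacobi operator and index}
From now on, unless stated otherwise, $u:\Sp^n\to\Sp^k$ is a smooth harmonic map and $n\geqslant2$. Integrals over $\Sp^n$ are taken with respect to the rotation invariant probability measure $\sigma$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\sigma)$.

A \textbf{field along} $u$ is a smooth map $X:\Sp^n\to\R^{k+1}$ with $\langle X,u\rangle=0$. The second variation of the energy on such fields is
\[
I_u(X,Y)=\int_{\Sp^n}\big(\langle\nabla X,\nabla Y\rangle-|\nabla u|^2\langle X,Y\rangle\big)\dif\sigma=(J_uX,Y),
\]
where $J_uX$ is the component of $-\Delta X-|\nabla u|^2X$ orthogonal to $u$. The \textbf{Jacobi operator} $J_u$ is elliptic and self-adjoint. Its lowest eigenvalue is $\lambda_1(u)=\inf_{X\neq0}I_u(X,X)/\|X\|^2$, and the \textbf{index} of $u$ is the number of its negative eigenvalues, with multiplicity.

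\begin{prop}[R.~Schoen and K.~Uhlenbeck \cite{SU84}]\label{prop:cone}
If the map $u(x/|x|)$ is stable on $\R^{n+1}$, then $\lambda_1(u)\geqslant-(n-1)^2/4$.
\end{prop}
\begin{proof}
Let $X$ be a field along $u$ and $\zeta\in C_c^\infty(\R)$. Testing stability with $r^{-(n-1)/2}\zeta(\log r)X(\omega)$, in polar coordinates $x=r\omega$, gives
\[
\|X\|^2\int_\R(\zeta')^2+\Big(I_u(X,X)+\frac{(n-1)^2}{4}\|X\|^2\Big)\int_\R\zeta^2\geqslant0.
\]
The ratio $\int(\zeta')^2/\int\zeta^2$ can be made arbitrarily small.
\end{proof}

The next three identities are classical. The second is due to Xin \cite{Xin}. The third is an instance of the conservation law for the stress-energy tensor \cite{BE}; compare the second variation along conformal flows in \cite[Section 2.2]{GGZ}.

\begin{prop}\label{prop:identities}
Let $B$ be a skew-symmetric endomorphism of $\R^{k+1}$, let $\phi$ be the restriction to $\Sp^n$ of a linear function, and put $X=du(\nabla\phi)$. Then
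\begin{gather}
J_u(Bu)=0,\label{eq:killing}\\
J_uX=-(n-2)X,\label{eq:xin}\\
2\|X\|^2=\int_{\Sp^n}|\nabla u|^2\big(|\nabla\phi|^2-(n-2)\phi^2\big)\dif\sigma.\label{eq:stress}
\end{gather}
\end{prop}
\begin{proof}
Applying $B$ to \eqref{eq:harmonic} gives \eqref{eq:killing}. The round metric $g$ satisfies $\nabla^2\phi=-\phi g$ and $\operatorname{Ric}=(n-1)g$, so the polarized Bochner formula reads
\[
\Delta\langle\nabla\phi,\nabla f\rangle=\langle\nabla\phi,\nabla\Delta f\rangle-2\phi\Delta f+(n-2)\langle\nabla\phi,\nabla f\rangle.
\]
Take for $f$ the components of $u$. By \eqref{eq:harmonic}, $\Delta X$ equals $-|\nabla u|^2X+(n-2)X$ plus a multiple of $u$, which is \eqref{eq:xin}.

Finally, the vector field $\xi=\phi\nabla\phi$ has $\nabla_\tau\xi=d\phi(\tau)\nabla\phi-\phi^2\tau$. For this field \eqref{eq:stationary} becomes
\[
\int_{\Sp^n}|\nabla u|^2\big(|\nabla\phi|^2-n\phi^2\big)\dif\sigma=2\int_{\Sp^n}\big(|X|^2-\phi^2|\nabla u|^2\big)\dif\sigma,
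\]
which is \eqref{eq:stress}.
\end{proof}

\subsection{Spherical harmonic components}
The first three distinct eigenvalues of $-\Delta$ on $\Sp^n$ are $0$, $n$ and $2(n+1)$. The first two belong to the constants and to the linear functions. Decompose $u=\bar u+\ell+h$ orthogonally in $L^2$, with $\bar u$ constant, $\ell$ linear, and $h$ orthogonal to all constant and linear maps. The proof involves only the three numbers
\[
E=\int_{\Sp^n}|\nabla u|^2\dif\sigma,\qquad a=\|\ell\|^2,\qquad b=\|h\|^2.
\]
They satisfy
\begin{equation}\label{eq:poincare}
a+b=\|u-\bar u\|^2\leqslant\|u\|^2=1,\qquad E\geqslant na+2(n+1)b.
\end{equation}
Since $-\Delta u=|\nabla u|^2u$, $-\Delta\ell=n\ell$ and $(u,\ell)=a$, integration by parts gives
\begin{equation}\label{eq:pairing}
\int_{\Sp^n}|\nabla u|^2\langle u,\ell\rangle\dif\sigma=\int_{\Sp^n}\langle\nabla u,\nabla\ell\rangle\dif\sigma=na.
\end{equation}
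For $\phi(x)=\langle v,x\rangle$ we have $|\nabla\phi|^2+\phi^2=|v|^2$. Hence $|\nabla\ell|^2+|\ell|^2$ is constant and equals its mean:
\begin{equation}\label{eq:constant}
|\nabla\ell|^2+|\ell|^2=(n+1)a\leqslant n+1.
\end{equation}

\section{Nonexistence of stable tangent maps, when \texorpdfstring{$n\leqslant4$}{n<=4}}\label{s:low}
The field $Y_j$ of \eqref{eq:fields} is the difference of a conformal field and a Killing field of the target:
\[
Y_j=C_j-K_j,\qquad C_j=e_j-u^ju,\qquad K_j=\langle\bar u,u\rangle e_j-u^j\bar u.
\]
Here $K_j$ has the form $Bu$ with $B$ skew-symmetric, so $J_uK_j=0$ by \eqref{eq:killing}. The following lemma is the traced form of the computation in \cite[Proposition 2.6]{Li}.

\begin{lem}\label{lem:Y}
We have $\sum_jI_u(Y_j,Y_j)=-(k-2)E$ and $\sum_j\|Y_j\|^2\leqslant k(a+b)$.
\end{lem}
\begin{proof}
Because $du$ takes values in $u^\perp$, we have $|\nabla C_j|^2=|\nabla u^j|^2+(u^j)^2|\nabla u|^2$. Also $|C_j|^2=1-(u^j)^2$. Thus
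\begin{equation}\label{eq:trace}
\sum_j|\nabla C_j|^2=2|\nabla u|^2,\qquad\sum_j|C_j|^2=k.
\end{equation}
Since $I_u(Y_j,Y_j)=I_u(C_j,C_j)$, the first claim follows. For the second, put $z=u-\bar u$. Then $Y_j=\langle z,u\rangle e_j-u^jz$, so
\[
\sum_j|Y_j|^2=(k-1)\langle z,u\rangle^2+|z|^2\leqslant k|z|^2.
\]
Integrating gives the claim.
\end{proof}

\begin{thm}\label{thm:low}
If $u$ is not constant, then $\lambda_1(u)\leqslant-n(k-2)/k$. In particular, if $2\leqslant n\leqslant4$, $k>n$ and $u(x/|x|)$ is stable, then $u$ is constant.
\end{thm}
\begin{proof}
Let $u$ be non-constant. By Lemma \ref{lem:Y} and \eqref{eq:poincare},
\[
\lambda_1(u)\sum_j\|Y_j\|^2\leqslant-(k-2)E<0,\qquad\sum_j\|Y_j\|^2\leqslant\frac kn E.
\]
Hence $\lambda_1(u)\leqslant-n(k-2)/k$. For $k\geqslant n+1$ this implies $\lambda_1(u)\leqslant-n(n-1)/(n+1)$. When $2\leqslant n\leqslant4$ we have $4n>n^2-1$, so $\lambda_1(u)<-(n-1)^2/4$. By Proposition \ref{prop:cone}, $u(x/|x|)$ is unstable.
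\end{proof}

\section{Nonexistence of stable tangent maps, when \texorpdfstring{$n=5$}{n=5}}\label{s:five}
We now bring in the fields $X_j=du(\nabla\ell^j)$. Each $\ell^j$ is a linear function, so Proposition \ref{prop:identities} applies to them.

\begin{lem}\label{lem:X}
For $n\geqslant3$ we have $\sum_j(X_j,Y_j)=na$ and
\begin{equation}\label{eq:Xnorm}
\sum_j\|X_j\|^2\leqslant nE-n(n-1)a.
\end{equation}
\end{lem}
\begin{proof}
Since $J_uX_j=-(n-2)X_j$ and $J_uK_j=0$, the fields $X_j$ and $K_j$ are orthogonal in $L^2$. Moreover $\langle X_j,u\rangle=0$. Therefore
\[
(X_j,Y_j)=(X_j,e_j)=\int_{\Sp^n}\langle\nabla u^j,\nabla\ell^j\rangle\dif\sigma,
\]
and the first claim follows from \eqref{eq:pairing}.

From $|u-\ell|^2\geqslant0$ we get $|\ell|^2\geqslant2\langle u,\ell\rangle-1$. Together with \eqref{eq:constant}, this gives
\[
|\nabla\ell|^2-(n-2)|\ell|^2\leqslant n+1-(n-1)|\ell|^2\leqslant2n-2(n-1)\langle u,\ell\rangle.
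\]
Apply \eqref{eq:stress} with $\phi=\ell^j$, sum over $j$, and use \eqref{eq:pairing} again:
\[
\sum_j\|X_j\|^2\leqslant\int_{\Sp^n}|\nabla u|^2\big(n-(n-1)\langle u,\ell\rangle\big)\dif\sigma=nE-n(n-1)a.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:five}
If $n=5$, $k\geqslant6$ and $u(x/|x|)$ is stable, then $u$ is constant.
\end{thm}
\begin{proof}
By Proposition \ref{prop:cone}, the form $H(X,Y)=I_u(X,Y)+4(X,Y)$ is positive semidefinite. By \eqref{eq:poincare}, $E\geqslant5a+12b$. In particular $4(a+b)-E\leqslant0$, so Lemma \ref{lem:Y} and $k\geqslant6$ give
\[
\sum_jH(Y_j,Y_j)\leqslant2E+k\big(4(a+b)-E\big)\leqslant24(a+b)-4E.
\]
Since $J_uX_j=-3X_j$, we have $H(X_j,\cdot)=(X_j,\cdot)$, and Lemma \ref{lem:X} gives
\[
\sum_jH(X_j,Y_j)=5a,\qquad\sum_jH(X_j,X_j)\leqslant5E-20a.
\]
Consequently
\begin{align*}
0&\leqslant\sum_jH(5Y_j-3X_j,\,5Y_j-3X_j)\\
&\leqslant25(24a+24b-4E)-150a+9(5E-20a)\\
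&=270a+600b-55E\\
&\leqslant-5a-60b,
\end{align*}
where the last step uses $E\geqslant5a+12b$. Hence $a=b=0$, that is, $u=\bar u$.
\end{proof}

The coefficients $5$ and $3$ are only a convenient choice. The same computation works for $Y_j-tX_j$ whenever $1-1/\sqrt5<t<\sqrt{2/5}$.

\begin{proof}[Proof of Theorems \ref{thm:liouville} and \ref{thm:regularity}]
A 0-homogeneous map of class $W^{1,2}_{\mathrm{loc}}$ on $\R$ or $\R^2$ is constant, so we may assume $n\geqslant2$ in Theorem \ref{thm:liouville}. The restriction of the map to $\Sp^n$ is then smooth and harmonic, with $n\leqslant5$ and $k>n$. It is constant by Theorem \ref{thm:low} or Theorem \ref{thm:five}. This proves Theorem \ref{thm:liouville}. Theorem \ref{thm:regularity} follows from Proposition \ref{prop:reduction} with $d=\min\{k,6\}$.
\end{proof}

\section{Index estimate}\label{s:index}
As in \cite{Li}, we exhibit one eigenvalue below the eigenvalue $-(n-2)$ found by Xin.

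\begin{proof}[Proof of Theorem \ref{thm:index}]
Suppose that $du(\nabla\phi)=0$ for a nonzero linear function $\phi$. Then $u$ is constant along the gradient lines of $\phi$. These all end at the maximum point of $\phi$, so $u$ is constant, contrary to the hypothesis. By \eqref{eq:xin}, the negative number $-(n-2)$ is therefore an eigenvalue of $J_u$ of multiplicity at least $n+1$. Since $k>n$, Theorem \ref{thm:low} gives $\lambda_1(u)\leqslant-n(k-2)/k<-(n-2)$. Thus $J_u$ has at least $n+2$ negative eigenvalues.
\end{proof}

\appendix
\section{Dimension reduction}\label{ap}
Nothing in this appendix is new. We recall how Proposition \ref{prop:reduction} follows, on any Riemannian domain, from the compactness argument of \cite{HW} and the method of \cite{Federer,SU82}. Weakly harmonic maps are smooth when $m\leqslant2$ \cite{Helein}, so let $m\geqslant3$.

Let $u$ be a stationary harmonic map on an $m$-manifold. Given a point $x$ and radii $r_i\to0$, put $u_i(y)=u(\exp_x(r_iy))$. These maps are stationary for metrics converging smoothly to the Euclidean one. We use three standard consequences of the monotonicity formula \cite{Price} and the $\epsilon$-regularity theorem \cite{Evans,Bethuel}; see \cite[Section 1]{LinBlow}.
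\begin{enumerate}
\item[(a)] The set $\sing u$ is closed and $\Hau^{m-2}(\sing u)=0$.
\item[(b)] A subsequence of $u_i$ converges weakly in $W^{1,2}_{\mathrm{loc}}(\R^m)$ to a 0-homogeneous map $v$, called a tangent map at $x$. The convergence is smooth outside a closed set $\Sigma$ of locally finite $\Hau^{m-2}$-measure.
\item[(c)] If the convergence is strong in $W^{1,2}_{\mathrm{loc}}$, then every limit of singular points of the $u_i$ is a singular point of $v$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let $u$ be stable and stationary. Test the stability of $u_i$ with $\eta(e_j-u_i^ju_i)$, where $\eta\in C_c^\infty(\R^m)$, and sum over $j$. By \eqref{eq:trace},
\[
(k-2)\int\eta^2|\nabla u_i|^2\leqslant k\int|\nabla\eta|^2
\]
in the rescaled metrics. A compact subset of $\Sigma$ has finite $\Hau^{m-2}$-measure, hence zero $2$-capacity \cite[Section 4.7]{EG}. So we can take $\eta\geqslant1$ near that set with $\int|\nabla\eta|^2$ arbitrarily small. It follows that no energy concentrates on $\Sigma$, and the convergence in (b) is strong. Hence $v$ is a stationary harmonic map. It is also stable: if $X$ is a test field for $v$, then $X-\langle X,u_i\rangle u_i$ is a test field for $u_i$, and these fields are uniformly bounded and converge to $X$ in $W^{1,2}$.

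Let $s\geqslant0$, and let $A\subset\sing u$ have positive $\Hau^s$-measure. Then $A$ has a point of positive upper density with respect to the Hausdorff content $\Hau^s_\infty$. Blowing up along radii that realize this density and using (c), we obtain:
\begin{enumerate}
\item[$(*)$] at some point of $A$, some tangent map $v$ has $\Hau^s(\sing v)>0$.
\end{enumerate}
This holds for every stable stationary map.

Now suppose $\Hau^s(\sing u)>0$. By $(*)$, there are 0-homogeneous stable stationary maps $v:\R^m\to\Sp^k$ with $\Hau^s(\sing v)>0$. Choose one whose subspace $W$ of translation invariance has the largest dimension. Since $v$ is non-constant and homogeneous, $W\subset\sing v$. A tangent map of $v$ at a point $y\notin W$ is invariant along $W\oplus\R y$. By $(*)$ and maximality, $\Hau^s(\sing v\setminus W)=0$, and so $\dim W\geqslant s$. If some $y\notin W$ were a singular point of $v$, then by (c) a tangent map at $y$ would be singular along $W\oplus\R y$, again contradicting maximality. Thus $\sing v=W$, and $p=m-\dim W\geqslant3$ by (a).

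The restriction of $v$ to $W^\perp\cong\R^p$ is therefore a non-constant regular 0-homogeneous map. It is harmonic, stationary and stable, as one sees by multiplying test fields by cutoffs $\chi(w/R)$ in the variable $w\in W$ and letting $R\to\infty$. The hypothesis forces $p\geqslant d+1$, so $s\leqslant\dim W\leqslant m-d-1$. This is the dimension bound, and the case $s=0$ shows that $\sing u$ is empty when $m\leqslant d$.
\end{proof}

\end{document}
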